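# Facial nonrepetitive colouring from a single breadth-first search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barát and Czap proved that every plane graph has a vertex colouring with 24 colours in which no facial path is repetitive. We give a short direct proof that uses only Thue's square-free word and elementary plane topology, and needs only 20 colours. One further paragraph lowers this to 16. The best previous bound was 22.

## 1. Introduction

A *square* is a word $ww$ with $w$ nonempty. A word is *square-free* if no block of consecutive letters is a square. A path in a vertex-coloured graph is *repetitive* if its colours, read in order, form a square.

A path in a plane graph $G$ is *facial* if its vertices are consecutive on the boundary of a face. Let $\pi_f(G)$ be the least number of colours in a vertex colouring of $G$ with no repetitive facial path. All graphs are finite.

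### Previous results

Harant and Jendrol' [7] conjectured that $\pi_f$ is bounded on plane graphs. Barát and Czap [1] proved that $\pi_f(G)\le 24$. Their proof is a reduction to the following theorem of Barát and Varjú [2] and of Kündgen and Pelsmajer [8]: every outerplanar graph has a 12-colouring with no repetitive path.

Bose, Dujmović, Morin and Rioux-Maldague [3] adapted this reduction and, by a considerably longer analysis of outerplane graphs, obtained $\pi_f(G)\le 22$. To my knowledge, 22 is the best published bound and [1] is the simplest published proof. Boundedness also follows from the 768-colour theorem for all paths in planar graphs [5] and from Gutowski's list-colouring theorem [6], but neither gives 24.

### What is new

Call a path *cofacial* if all its vertices lie on the boundary of one face. Every facial path is cofacial.

**Theorem 1.** *Every plane graph has a vertex colouring with at most 20 colours in which no cofacial path is repetitive.*

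This contains the theorem of Barát and Czap, with no connectivity assumption. Section 2 is its complete proof. Section 3 changes one step to obtain a better constant.

**Theorem 2.** *Theorem 1 holds with 16 colours. In particular, $\pi_f(G)\le 16$ for every plane graph $G$.*

Apart from elementary plane topology, the only result we quote is the following.

**Thue's theorem [9].** *There is an infinite square-free word $t=t_0t_1t_2\cdots$ on the letters $1,2,3$.*

### Comparison with the earlier proof

Traced back to Thue's theorem, the proof in [1] uses two nested layerings. It first peels $G$ into outerplanar layers and adds shortcut edges. It then applies the outerplanar theorem to each layer. The standard proof of that theorem (see [8, 10]) completes the layer to a maximal outerplanar graph and layers it again, by distance from a root. It shows that each level induces a union of paths and that each deeper component attaches to a clique. It finishes with a lemma about walks on palindrome-free words.

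We layer $G$ once, by distance from a root. The new observation is that the faces of $G$, restricted to any one level, are cells of a single dissected polygon. Such cells can be coloured separately and glued by permuting colours. As a result, Theorem 1 needs no peeling, no outerplanar theorem, no structure theory of maximal outerplanar graphs and no palindrome lemma. Cut vertices and the outer face need no special treatment.

Some ingredients are borrowed. Colouring depths by a square-free word and examining the shallowest vertices of a path are ideas from the work on trees and bounded treewidth [2, 4, 8]. Auxiliary edges inside faces appear in [1]. The 4-colouring of a single cycle used below is folklore.

## 2. Proof of Theorem 1

We draw graphs on the sphere, with piecewise linear edges. A *dissection* consists of a cycle of length at least 2 and noncrossing chords, all drawn on one side of the cycle. Parallel edges are allowed, but loops are not. The faces on that side are its *cells*.

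**Lemma 1.** *Every dissection has a vertex 4-colouring in which the cycle bounding each cell contains no repetitive path.*

*Proof.* Use induction on the number of chords. If there is none, give one vertex colour 4 and colour the others $t_0,t_1,\dots$ in order around the cycle. Each path either contains colour 4 exactly once or reads a block of $t$ forwards or backwards, so it is not repetitive.

Otherwise, a chord $uv$ splits the dissection into two dissections with fewer chords, whose only common vertices are $u$ and $v$. Colour both by induction. In each, the edge $uv$ lies on a cell, so $u$ and $v$ get different colours. Permute the colours of one part so that the two colourings agree on $u$ and $v$. ∎

Let $G$ be a plane graph. A cofacial path of $G$ is cofacial in its own component, so we may assume that $G$ is connected. Fix a root $r$. The *depth* $d(v)$ of a vertex $v$ is its distance from $r$.

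**Lemma 2.** *There is a vertex 4-colouring $b$ of $G$ such that, for every cofacial path $P$, the colours of the vertices of least depth on $P$, read in order along $P$, do not form a square.*

*Proof.* We colour each level $L=\{v:d(v)=m\}$ separately. If $|L|=1$, any colour will do, so assume $|L|\ge2$.

Let $T$ be the union of the paths from $r$ to $L$ in a breadth-first search tree. The vertices of $L$ are leaves of $T$, and all other vertices of $T$ have depth less than $m$. In each face $f$ incident with at least two vertices of $L$, draw a star that joins a new point once to each of those vertices. The tree $T$ and these stars meet one another only in $L$.

Thicken each of these trees into a thin closed disc that tapers to a point at each of its leaves in $L$. Regard the disc as a polygon with these leaves as its corners. We get a polygon $Q$ from $T$ and a polygon $Q_f$ from the star in $f$. The polygons meet only at corners, and $Q_f$ lies inside $f$ apart from its corners.

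The boundary of $Q$ is a cycle through all of $L$, and the sides of the polygons $Q_f$ are noncrossing chords of this cycle, drawn outside $Q$. This is a dissection with vertex set $L$ in which every $Q_f$ is a cell. Define $b$ on $L$ by Lemma 1.

Now let $P$ be a path of least depth $m$ whose vertices all lie on a face $f$. We may assume that $P$ has at least two vertices in $L$. They are distinct corners of $Q_f$. It suffices to show that any two successive ones, $u$ and $v$, are joined by a side of $Q_f$, since then they form a path in the boundary of that cell.

Suppose not. Then $Q_f$ has corners $x,y$ such that $u,x,v,y$ are distinct and occur in this cyclic order. The $u$–$v$ path in $P$ and the $x$–$y$ path in $T$ belong to $G$, so both avoid the interior of $Q_f$. Their ends alternate around $Q_f$, so by the Jordan curve theorem they share a vertex. But their four ends are distinct and have depth $m$, the inner vertices of the first have depth greater than $m$, and the inner vertices of the second have depth less than $m$. This is a contradiction. ∎

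*Proof of Theorem 1.* Take two new letters $\alpha,\beta$ and form the five-letter word

$$a_0a_1a_2\cdots\;=\;t_0\,\alpha\,\beta\;t_1\,\alpha\,\beta\;t_2\,\alpha\,\beta\cdots .$$

Give each vertex $v$ the colour $\bigl(a_{d(v)},\,b(v)\bigr)$. This uses at most $5\cdot4=20$ colours.

Suppose that a cofacial path $v_1\cdots v_{2k}$ is repetitive. Put $h_i=d(v_i)$, so that $|h_{i+1}-h_i|\le1$. For $1\le i\le k$, put $\delta_i=h_{k+i}-h_i$.

*Step 1: the $\delta_i$ are all equal.* The letter $a_j$ determines $j$ modulo 3, so each $\delta_i$ is a multiple of 3. Since $|\delta_{i+1}-\delta_i|\le2$, they have a common value $q$. Reversing the path if necessary, we have $q=0$ or $q\ge3$.

*Step 2: $q\ge3$ is impossible.* In this case $h_{k+1}=h_1+q$, so the depths $h_1,\dots,h_k$ include each of $h_1,h_1+1,\dots,h_1+q-1$. Hence $a_j=a_{j+q}$ for these $q$ consecutive values of $j$, and $a$ contains a square of length $2q$. Erasing the new letters leaves a square in $t$, nonempty because $q\ge3$. This contradicts the choice of $t$.

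*Step 3: $q=0$ is impossible.* In this case $v_i$ and $v_{k+i}$ have the same depth and the same $b$-colour for every $i\le k$. So the $b$-colours of the vertices of least depth form a square, contradicting Lemma 2. ∎

## 3. Sixteen colours

This section is not needed for the theorem of Barát and Czap. It saves one letter in the word $a$ by means of the palindrome-free words used in [4, 8]. The property we need is due to Kündgen and Pelsmajer [8], and we include a proof.

*Proof of Theorem 2.* Use the same colouring with the four-letter word

$$a_0a_1a_2\cdots\;=\;t_0\,t_1\,\alpha\;t_2\,t_3\,\alpha\;t_4\,t_5\,\alpha\cdots .$$

Any three consecutive letters of this word are distinct. Steps 2 and 3 are unchanged, so only Step 1 needs a new proof.

No $\delta_i$ equals $\pm1$ or $\pm2$, and $|\delta_{i+1}-\delta_i|\le2$. Therefore

$$\text{the }\delta_i\text{ are all }0,\quad\text{all at least }3,\quad\text{or all at most }-3.\tag{$*$}$$

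The points $p_i=(h_i,h_{k+i})$, for $1\le i\le k$, lie in the set $\{(x,y):a_x=a_y\}$. Distinct points of this set in the same row or column are at distance at least 3. So every nonzero step $p_{i+1}-p_i$ has the form $(\pm1,\pm1)$. Two successive nonzero steps cannot be perpendicular, since their sum would be $(\pm2,0)$ or $(0,\pm2)$. Hence all the $p_i$ lie on one line of slope $1$ or $-1$.

If the slope is $1$, the $\delta_i$ are all equal. If it is $-1$, then $h_i+h_{k+i}$ is a constant $s$, and

$$|\delta_1+\delta_k|=|(2h_{k+1}-s)+(s-2h_k)|=2\,|h_{k+1}-h_k|\le2 .$$

By $(*)$, the $\delta_i$ are then all 0.

In both cases the $\delta_i$ have a common value $q$. After reversing the path if necessary, $(*)$ gives $q=0$ or $q\ge3$. This is Step 1, and the colouring uses at most $4\cdot4=16$ colours. ∎
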